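\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\At}{\tilde{\mathcal{A}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rh}{R_{\mathrm h}}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\gpm}{\Psi^{\mathrm{GP}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A Short Proof of the Giant Vortex Transition\\ in a Fast Rotating Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gross-Pitaevskii (GP) functional on the unit disc with coupling $\eps^{-2}$ and angular velocity $\Omega_0(\eps^2|\log\eps|)^{-1}$. Correggi, Rougerie and Yngvason showed that for $\Omega_0>2(3\pi)^{-1}$ and small $\eps$ the bulk of the condensate is free of vortices, and they estimated the energy and the winding number of the minimizers. We give a short, self-contained proof of these results in a stronger form: every minimizer is exactly a giant vortex $g(r)e^{in\vartheta}$. The logarithmic cost of vorticity is obtained from Plancherel's theorem, by averaging the circulation over all small circles. The proof uses no vortex balls, no cell decomposition and no equation for the GP minimizer.

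\medskip
MSC: 35Q55, 35Q56, 47J30.

Keywords: Bose-Einstein Condensates, Giant Vortex, Jacobian Estimate, Rotational Symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

A condensate in a hard-wall trap can be rotated arbitrarily fast. The centrifugal force then presses it into a thin annulus along the wall. Fischer and Baym \cite{FB} predicted that beyond a certain speed the vortices leave this annulus, so that only a circulation around the central hole remains.

For strong coupling this transition was established by Correggi, Rougerie and Yngvason \cite{CRY}, and Rougerie \cite{R} showed that their threshold is sharp. Dirichlet conditions and homogeneous traps are treated in \cite{CPRY1,CPRY2,CD}, and attractive interactions in \cite{CGL}. The proof in \cite{CRY} applies the vortex ball construction \cite{J1,Sa} and the Jacobian estimate \cite{JS} in a large number of cells. It also needs decay and gradient estimates for the minimizer and a Pohozaev identity. The last of these is avoided in \cite{CPRY1}. A shorter route, attributed to Jerrard in \cite[Remark 1.5]{CRY}, is to quote the weighted Jacobian estimate \cite[Lemma 8]{J2}, as is done at slow rotation in \cite{AJR}. That lemma itself rests on a ball construction. The purpose of this paper is to give a complete proof which needs none of these tools.

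Let $\B$ be the unit disc, with polar coordinates $(r,\vartheta)$. The model of \cite{CRY} is
\begin{equation}\label{GP}
\gpf[\Psi]:=\int_\B\Big\{|(\nabla-i\Omega r\vec e_\vartheta)\Psi|^2-\Omega^2r^2|\Psi|^2+\eps^{-2}|\Psi|^4\Big\}.
\end{equation}
We write $\gpe$ for its infimum over $\Psi\in H^1(\B)$ with $\|\Psi\|_2=1$, and $\gpm$ for any minimizer. No boundary condition is imposed, so this is the Neumann problem.

\subsection{Main Results}

Throughout the paper
\begin{equation}\label{regime}
\Omega=\frac{\Omega_0}{\eps^2\Lambda},\qquad \Lambda:=|\log\eps|,\qquad \Omega_0>\frac{2}{3\pi}\ \text{ fixed},
\end{equation}
and $\eps$ is small enough, depending on $\Omega_0$. The Thomas-Fermi (TF) density is
\begin{equation}\label{TF}
\rho:=\frac{\eps^2\Omega^2}{2}\,z_+=\frac{2z_+}{\pi\ell^2},\qquad z:=r^2-\Rh^2,\qquad \ell:=1-\Rh^2:=\frac{2}{\sqrt\pi\,\eps\Omega}.
\end{equation}
It has integral one, and $\ell$ is of order $\eps\Lambda$. As in \cite{CRY}, the bulk is the annulus $\At:=\{\Rh+s\le r\le1\}$, where $s:=\eps/\Lambda$. We have
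\begin{equation}\label{rholow}
\rho\ge c\,\eps^{-1}\Lambda^{-3}\quad\text{on }\At.
\end{equation}

For $n\in\mathbb Z$ and real $f$ we set $B_n(r):=\Omega r-n/r$ and
\begin{equation}\label{hatE}
\hat{\mathcal E}_n[f]:=\gpf[fe^{in\vartheta}]=\int_\B\Big\{|\nabla f|^2+(B_n^2-\Omega^2r^2)f^2+\eps^{-2}f^4\Big\}.
\end{equation}
Let $\hat E_n$ be its minimum under $\|f\|_2=1$, let $g_n$ be the nonnegative minimizer, and put $\hat E^{\rm GP}:=\inf_n\hat E_n$. Clearly $\gpe\le\hat E^{\rm GP}$. The relevant winding numbers form the set
\begin{equation}\label{window}
\mathcal N:=\big\{n\in\mathbb Z:\ |n-n_*|\le\eps^{-3/4}\big\},\qquad n_*:=\Omega\Big(1-\frac\ell3\Big)=\Omega-\frac{2}{3\sqrt\pi\,\eps}.
\end{equation}

\begin{teo}[\textbf{Minimizers are giant vortices}]\label{main}\mbox{}\\
Assume \eqref{regime}. For $\eps$ small enough, every minimizer of \eqref{GP} has the form
\[
\gpm=e^{i\alpha}g_n(r)e^{in\vartheta}\qquad\text{with }\alpha\in\mathbb R,\ n\in\mathcal N .
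\]
\end{teo}

\begin{teo}[\textbf{Density, energy and degree}]\label{cons}\mbox{}\\
Under the same assumptions the following hold.
\begin{enumerate}
\item The only zero of $\gpm$ is the origin, and $\big||\gpm|^2-\rho\big|\le C\eps^{-2/3}$ on $\B$. On $\At$ this bound is $o(1)\rho$.
\item $\gpe=\hat E^{\rm GP}$. The infimum defining $\hat E^{\rm GP}$ is attained, and every optimal integer $n=[\Omega]-\omega_{\rm opt}$ satisfies
\[
\omega_{\rm opt}=\frac{2}{3\sqrt\pi\,\eps}\big(1+\mathcal O(\eps^{1/4})\big).
\]
\item The degree of $\gpm$ on $\partial\B$ is an optimal integer. In particular it equals $[\Omega]-\omega_{\rm opt}(1+o(1))$ for any choice of $\omega_{\rm opt}$.
\end{enumerate}
\end{teo}

\begin{rem}[Comparison with the original results]
The three items contain Theorems 1.1, 1.2 and 1.3 of \cite{CRY}, respectively. There the density bound is $C\eps^{-7/8}\Lambda^3$ on $\At$, the energies agree up to $\mathcal O(\eps^{-1/2}\Lambda^{3/2}(\log\Lambda)^{-2})$, and the relative error in $\omega_{\rm opt}$ is $\mathcal O(\Lambda^{-1/2})$. The structure of $\gpm$ in the hole is left open in \cite{CRY}.
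\end{rem}

\begin{rem}[Rotational symmetry]
For the Dirichlet problem, \cite[Theorem 1.6]{CPRY1} states that no minimizer is an eigenfunction of the angular momentum when $\eps\Omega$ is large. It is presented there as an extension of an earlier result on the Neumann problem at lower speeds. Theorem \ref{main} shows that the Neumann analogue of this statement fails in the regime \eqref{regime}. What excludes additional vortices in the hole is the inequality \eqref{Fhole} below. We prove nothing about the Dirichlet problem.
\end{rem}

\subsection{Proof Strategy}

We write a wave function as $g_ne^{in\vartheta}u$ and decouple the energy, following Lassoued and Mironescu \cite{LM}. As in \cite{AAB,CRY}, an integration by parts turns the rotation term into the integral of a potential $F$ against the vorticity of $u$, plus a boundary term. Three estimates show that these are dominated by the positive terms.
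\begin{itemize}
\item \emph{The hole.} The radial equation for $g_n$ gives $|F|<g_n^2$ outside $\At$, so the vorticity term is controlled pointwise. The idea of combining a pointwise bound at low density with a weighted Jacobian estimate in the bulk, and of deducing exact symmetry, is due to Aftalion, Jerrard and Royo-Letelier \cite{AJR}.
\item \emph{The bulk.} We prove a weighted Jacobian estimate with the sharp constant, of the same type as \cite[Lemma 8]{J2}. It follows from a Plancherel inequality and the fact that $d^2\ge|d|$ for integers. The Plancherel inequality is a planar form of the Fefferman-de la Llave decomposition of the Coulomb energy \cite{FL,HS}. The inequality $d^2\ge|d|$ also underlies the ball construction. We have not seen the two combined in this way before.
\item \emph{The boundary.} We do not optimize $n$ in advance. We take the element of $\mathcal N$ closest to the mean angular momentum of the given wave function near the wall. The boundary term is then negligible or has the favorable sign.
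\end{itemize}
All errors are proportional to the positive terms of the reduced energy. Therefore no a priori bound on $u$ is needed.

\subsection{Heuristic Considerations}

Consider a vortex of degree one. A circle of radius $t$, much larger than the core, has circulation about $2\pi$ if it surrounds the vortex and about $0$ otherwise. The centers of the circles of the first kind fill an area $\pi t^2$. Lemma \ref{planch} below therefore assigns the kinetic energy $2\pi\,\dd t/t$ to the scale $t$. The available scales run from the core size, roughly $\eps^{3/2}$, to the width of the annulus, roughly $\eps$. The vortex thus costs $\pi\Lambda\rho$. It gains $2\pi|F|$, which is at most about $2\Lambda\rho/(3\Omega_0)$. The cost wins if $\Omega_0>2/(3\pi)$. Since no vortex has to be located in this computation, it extends to arbitrary functions.

\subsection{Organization of the Paper}

Section \ref{sec:est} treats the radial functions $g_n$ and $F$. Section \ref{sec:red} contains the lower bound on the energy, and Section \ref{sec:end} deduces the theorems. Two explicit TF computations are given in the Appendix. Only textbook facts are used without proof.

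The positive constants $C,c$ depend only on $\Omega_0$. All remainders are uniform in $n\in\mathcal N$, in the position and in the wave function. Plane integrals are taken with respect to Lebesgue measure, which is $\pi\,\dd z$ on radial functions.

\section{Useful Estimates}\label{sec:est}

We fix $n\in\mathcal N$ and drop the index from $g_n$ and $B_n$. By \eqref{window},
\begin{equation}\label{Bz}
rB=\Omega\Big(z-\frac{2\ell}3\Big)+n_*-n,\qquad\text{so that}\qquad |B|\le C\eps^{-1}\ \text{ for }|z|\le\ell .
\end{equation}

\subsection{The Giant Vortex Densities}

The direct method gives a nonnegative minimizer $g$ of \eqref{hatE}. It is unique, hence radial, because the functional is strictly convex in $f^2$. It is smooth on $(0,1]$ and solves
\begin{equation}\label{ode}
(rg')'=rVg,\qquad g'(1)=0,\qquad V:=B^2-\Omega^2r^2-\mu+2\eps^{-2}g^2,
\end{equation}
with $\mu=\hat E_n+\eps^{-2}\int_\B g^4$. A zero of $g$ in $(0,1]$ would be a double zero, so $g>0$ there. Since $rg'^2$ and $g^2/r$ are integrable on $(0,1)$, so is $(g^2)'$, and $g(0+)=0$.

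\begin{pro}[\textbf{Properties of the density}]\label{dens}\mbox{}\\
The function $g$ is nondecreasing and satisfies
\begin{align}
|g^2-\rho|&\le C\eps^{-2/3}&&\text{on }\B,\label{sup}\\
g'^2&\ge(B^2+\eps^{-5/2})\,g^2&&\text{for }0<r\le\Rh-s.\label{growth}
\end{align}
\end{pro}

\begin{proof}
The energy bound \eqref{A2} and the identity \eqref{A1} give $\|g^2-\rho\|_2\le C$. Since $\|\rho\|_2\le C\eps^{-1/2}$, they also give
\begin{equation}\label{mu}
\mu+\Omega^2\Rh^2=\hat E_n-E^{\rm TF}+\eps^{-2}\int_\B(g^4-\rho^2)=\mathcal O(\eps^{-5/2}).
\end{equation}

\emph{Monotonicity.} Suppose that $(r_1,r_2)$ is a maximal interval on which $g'<0$. Then $r_1>0$, because $g>0=g(0+)$, and $g'$ vanishes at both ends. By \eqref{ode}, $V(r_1)\le0\le V(r_2)$. But $V=n^2r^{-2}+2\eps^{-2}g^2+\text{const}$ is strictly decreasing on this interval, a contradiction. Thus $g'\ge0$. As $g'(1)=0$, it follows that $V(1)\le0$, and \eqref{mu} yields
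\begin{equation}\label{wall}
g^2(1)\le\rho(1)+C\eps^{-1/2}.
\end{equation}

\emph{Proof of \eqref{sup}.} As functions of $z$, $g^2$ is nondecreasing and $\rho$ is Lipschitz with constant $L=2/(\pi\ell^2)$. Let $|g^2-\rho|=M>0$ at a point $z_0$. If $g^2<\rho$ there, then $z_0\ge M/L$, and $\rho-g^2\ge M/2$ on $[z_0-M/(2L),z_0]$. If $g^2>\rho$ there, then $g^2-\rho\ge M/2$ at all points $z\le\ell$ of $[z_0,z_0+M/(2L)]$. If this last interval contains $\ell$, then $M\le C\eps^{-1/2}$ by \eqref{wall}. In the other cases the $L^2$ bound gives $M^3/L\le C$, so $M\le C\eps^{-2/3}$.

\emph{Proof of \eqref{growth}.} The function
\[
Q(r):=r^2(B^2-\Omega^2r^2-\mu)=n^2-(2n\Omega+\mu)r^2
\]
is decreasing, because $2n\Omega+\mu=\Omega^2(1+o(1))$. By \eqref{ode} and $g'\ge0$,
\[
\big((rg')^2\big)'=r^2V\,(g^2)'\ge Q\,(g^2)'.
\]
Integration from $r_0$ to $r$ gives $(rg'(r))^2\ge Q(r)\big(g^2(r)-g^2(r_0)\big)$. We let $r_0\to0$ and use \eqref{mu} to get
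\[
g'^2\ge\big(B^2-\Omega^2z-C\eps^{-5/2}\big)g^2.
\]
For $r\le\Rh-s$ we have $-\Omega^2z\ge c\,\eps^{-3}\Lambda^{-3}\gg\eps^{-5/2}$, and \eqref{growth} follows.
\end{proof}

\subsection{The Potential Function}

We define
\[
F(r):=2\int_0^rg^2(t)B(t)\,\dd t,\qquad h:=\frac\Omega3\,z(\ell-z).
\]

\begin{pro}[\textbf{Estimates for $F$}]\label{pot}\mbox{}\\
We have
\begin{align}
|F|&<g^2&&\text{for }0<r\le\Rh+s,\label{Fhole}\\
F&=-h\rho+\frac{n_*-n}{\pi}\,\frac{z^2}{\ell^2}+\mathcal O(\eps^{-2/3}\Lambda)&&\text{for }\Rh\le r\le1.\label{Fbulk}
\end{align}
\end{pro}

\begin{proof}
For $r\le\Rh-s$, \eqref{growth} gives $2g^2|B|<(g^2)'$, and \eqref{Fhole} follows by integration. It also gives $g'\ge\eps^{-5/4}g$ there. Since $s\eps^{-5/4}\to\infty$, we obtain $g^2(\Rh-2s)=o(1)\,g^2(\Rh-s)$. For $|r-\Rh|\le s$, monotonicity and \eqref{Bz} now yield
\[
|F(r)|\le g^2(\Rh-2s)+Cs\eps^{-1}g^2(r)=o(1)\,g^2(r).
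\]
This proves \eqref{Fhole}. In particular $|F(\Rh)|\le C\eps^{-2/3}$ by \eqref{sup}.

For $r\ge\Rh$ we have $\dd F/\dd z=g^2r^{-2}\cdot rB$, and $g^2r^{-2}=\rho+\mathcal O(\eps^{-2/3})$ by \eqref{sup}. Replacing $g^2r^{-2}$ by $\rho$ therefore changes $F$ by at most $C\eps^{-2/3}\eps^{-1}\ell\le C\eps^{-2/3}\Lambda$. The remaining integral is \eqref{A3}.
\end{proof}

Together with \eqref{rholow}, the two propositions give
\begin{equation}\label{bulk}
g^2=(1+o(1))\rho,\qquad F=-h\rho+o(1)\rho\qquad\text{on }\At.
\end{equation}
Moreover, by \eqref{A4},
\begin{equation}\label{beta}
0\le h\le\tfrac12\beta\Lambda\quad\text{on }\At,\qquad\text{where }\ \beta:=\frac{2}{3\pi\Omega_0}<1.
\end{equation}

\section{Estimates of the Reduced Energy}\label{sec:red}

Let $\mathcal D$ be the set of normalized $\psi\in C^\infty(\bar\B)$ that vanish near the origin. We put $\delta:=(1-\beta)/4$ and, for $n\in\mathcal N$,
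\[
K_n:=\delta\rho\ \text{ on }\At,\qquad K_n:=g_n^2-|F|\ \text{ on }\B\setminus\At.
\]
By \eqref{Fhole}, $K_n>0$ for $r>0$. This section is devoted to the following bound.

\begin{pro}[\textbf{Lower bound on the energy}]\label{lower}\mbox{}\\
For every $\psi\in\mathcal D$ there is an $n\in\mathcal N$ such that $u:=\psi e^{-in\vartheta}/g_n$ satisfies
\[
\gpf[\psi]\ge\hat E_n+\int_\B K_n|\nabla u|^2.
\]
\end{pro}

For any complex function $u$ we use the notation
\[
j:=\im(\bar u\nabla u),\qquad m:=\big|1-|u|^2\big|\,|\nabla u|.
\]
Since $\curl j=2\im(\partial_1\bar u\,\partial_2u)$, we have
\begin{equation}\label{point}
|\curl j|\le|\nabla u|^2.
\end{equation}

\subsection{Energy Decoupling}

Let $\psi=ge^{in\vartheta}u\in\mathcal D$ with $n\in\mathcal N$. Since $g'(1)=0$, we have $\int|\nabla(gu)|^2=\int g^2|\nabla u|^2-\int|u|^2g\Delta g$. Inserting \eqref{ode}, the value of $\mu$ and $\int g^2|u|^2=1$, we find
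\[
\gpf[\psi]-\hat E_n=\int_\B\Big\{g^2|\nabla u|^2-2g^2B\,j\cdot\vec e_\vartheta+\eps^{-2}g^4(1-|u|^2)^2\Big\}.
\]
Let $\Gamma(r):=\int_0^{2\pi}\im(\bar u\,\partial_\vartheta u)\,\dd\vartheta$ be the circulation of $j$ on the circle of radius $r$. By Stokes' theorem it is the integral of $\curl j$ over the enclosed disc. The middle term above is $-\int_0^1F'\Gamma\,\dd r$, so an integration by parts gives
\begin{equation}\label{split}
\gpf[\psi]-\hat E_n=\int_\B\Big\{g^2|\nabla u|^2+F\curl j+\eps^{-2}g^4(1-|u|^2)^2\Big\}-F(1)\Gamma(1).
\end{equation}
Errors will be compared with
\[
\F:=\int_{\At}\Big\{\rho|\nabla u|^2+\eps^{-2}\rho^2(1-|u|^2)^2\Big\}.
\]
The integrand is at least $2\eps^{-1}\rho^{3/2}m$. Hence \eqref{rholow} gives
\begin{equation}\label{errors}
\int_{\At}|\nabla u|^2\le C\eps\Lambda^3\F,\qquad \int_{\At}m\le C\eps^{5/2}\Lambda^{9/2}\F.
\end{equation}

\subsection{Jacobian Estimate}

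The results of this subsection are independent of the GP problem, and their constants are universal. We write $\B(x,t)$ for the disc with center $x$ and radius $t$, and $\tau$ for the unit tangent of a circle.

\begin{lem}[\textbf{Approximate quantization}]\label{quant}\mbox{}\\
If $u$ is $C^1$ near a circle, then on that circle
\[
\dist\Big(\oint j\cdot\tau,\,2\pi\mathbb Z\Big)\le C\oint m.
\]
\end{lem}

\begin{proof}
If $|u|\ge1/2$ on the circle, write $u=|u|e^{i\varphi}$ locally and let $d$ be the degree. Then
\[
\Big|\oint j\cdot\tau-2\pi d\Big|=\Big|\oint(|u|^2-1)\partial_\tau\varphi\Big|\le2\oint m .
\]
If $|u|\le3/4$ on the circle, then $|j|\le|\nabla u|\le3m$. In the remaining case $|u|$ crosses the interval $[1/2,3/4]$, so $\oint m\ge1/12$, while the distance is at most $\pi$.
\end{proof}

\begin{lem}[\textbf{Averaging over circles}]\label{planch}\mbox{}\\
Let $X:\mathbb R^2\to\mathbb R^2$ be a bounded Borel field with compact support, and let $\gamma_X(x,t):=\oint_{\partial\B(x,t)}X\cdot\tau$. Then
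\[
\int_0^\infty\frac{\dd t}{t^3}\int_{\mathbb R^2}\gamma_X(x,t)^2\,\dd x\le2\pi^2\int_{\mathbb R^2}|X|^2.
\]
\end{lem}

\begin{proof}
With $e_\alpha=(\cos\alpha,\sin\alpha)$ we have $\gamma_X(x,t)=t\int_0^{2\pi}X(x+te_\alpha)\cdot e_\alpha^\perp\,\dd\alpha$. The Fourier transform in $x$ is
\[
\hat\gamma_X(k,t)=2\pi i\,t\,J_1(t|k|)\,\hat X(k)\cdot k^\perp/|k|,
\]
where $J_\nu$ denotes the Bessel function. The identity $(J_0^2+J_1^2)'(y)=-2J_1^2(y)/y$ shows that $\int_0^\infty J_1^2(y)\,\dd y/y=1/2$. The claim follows from Plancherel's theorem.
\end{proof}

\begin{pro}[\textbf{Weighted Jacobian estimate}]\label{jac}\mbox{}\\
Let $D\subset\mathbb R^2$ be bounded and open, let $u\in C^2(\bar D;\mathbb C)$, and let $w\ge0$ be continuous on $\bar D$. Let $0<a<b$. Suppose that $\phi$ is Lipschitz on $\mathbb R^2$ and that, whenever $\phi(x)\ne0$,
\begin{equation}\label{hyp}
\bar\B(x,b)\subset D\qquad\text{and}\qquad|\phi(x)|\le\log(b/a)\inf_{\B(x,b)}w.
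\end{equation}
Then
\[
\Big|\int_D\phi\curl j\Big|\le\int_Dw|\nabla u|^2+b\|\nabla\phi\|_\infty\int_D|\nabla u|^2+\frac{C\|w\|_\infty}{a}\int_Dm.
\]
\end{pro}

\begin{proof}
Put $U:=\{\phi\ne0\}$ and $w_b(x):=\inf_{\B(x,b)}w$. The field $\tilde\jmath:=j/\max(1,|u|)$ satisfies $|\tilde\jmath|\le|\nabla u|$ and $|j-\tilde\jmath|\le m$. For $x\in U$ and $a<t<b$, let $\gamma(x,t)$ and $\tilde\gamma(x,t)$ be the circulations of $j$ and $\tilde\jmath$ on $\partial\B(x,t)$.

Let $\phi_t(y)$ be the mean of $\phi$ over $\B(y,t)$. It vanishes outside $D$, and $|\phi_t-\phi|\le b\|\nabla\phi\|_\infty$. By Fubini's and Stokes' theorems,
\[
\int_D\phi_t\curl j=\frac1{\pi t^2}\int_U\phi(x)\gamma(x,t)\,\dd x .
\]
We average this over $t\in(a,b)$ with the probability measure $\dd t/(t\log(b/a))$. Using \eqref{point} and \eqref{hyp}, we get
\begin{equation}\label{step1}
\Big|\int_D\phi\curl j\Big|\le\frac1\pi\int_a^b\frac{\dd t}{t^3}\int_Uw_b|\gamma|\,\dd x+b\|\nabla\phi\|_\infty\int_D|\nabla u|^2.
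\end{equation}

Every real $y$ satisfies $2\pi|y|\le y^2+2\pi\dist(y,2\pi\mathbb Z)$. Indeed, this is trivial for $|y|\ge2\pi$, and otherwise $|y|(2\pi-|y|)\le2\pi\min(|y|,2\pi-|y|)$. We take $y=\tilde\gamma$ and use $|\gamma-\tilde\gamma|\le\oint m$ and Lemma \ref{quant} to obtain
\begin{equation}\label{step2}
2\pi|\gamma(x,t)|\le\tilde\gamma(x,t)^2+C\oint_{\partial\B(x,t)}m.
\end{equation}
The integral of $\oint_{\partial\B(x,t)}m$ over $x\in U$ is at most $2\pi t\int_Dm$. The last term of \eqref{step2} thus contributes at most $Ca^{-1}\|w\|_\infty\int_Dm$ to \eqref{step1}.

For the main term, let $X_\lambda$ be equal to $\tilde\jmath$ on $D\cap\{w>\lambda\}$ and zero elsewhere. If $w_b(x)>\lambda$, then $\tilde\gamma(x,t)=\gamma_{X_\lambda}(x,t)$. Writing $w_b=\int_0^\infty\mathbf 1_{\{w_b>\lambda\}}\,\dd\lambda$ and applying Lemma \ref{planch} for each $\lambda$, we find
\[
\frac1{2\pi^2}\int_a^b\frac{\dd t}{t^3}\int_Uw_b\tilde\gamma^2\,\dd x\le\int_0^\infty\dd\lambda\int|X_\lambda|^2=\int_Dw|\tilde\jmath|^2\le\int_Dw|\nabla u|^2.\qedhere
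\]
\end{proof}

\subsection{Choice of the Phase and Boundary Estimate}

\begin{lem}[\textbf{Boundary estimate}]\label{bdry}\mbox{}\\
For every $\psi\in\mathcal D$ there is an $n\in\mathcal N$ for which $F(1)\Gamma(1)\le C\eps^{1/4}\Lambda^3\F$.
\end{lem}

\begin{proof}
Let $S:=\{\ell/2\le z\le\ell\}\subset\At$, and define
\[
M:=\int_S|\psi|^2\le1,\qquad p:=\frac1M\int_S\im(\bar\psi\,\partial_\vartheta\psi),
\]
with $p:=n_*$ if $M=0$. These numbers do not depend on $n$. We choose $n$ to be an element of $\mathcal N$ closest to $p$.

Let $\bar\Gamma$ be the mean of $\Gamma$ over $S$ with weight $g^2$. We have $g^2\im(\bar u\,\partial_\vartheta u)=\im(\bar\psi\,\partial_\vartheta\psi)-n|\psi|^2$, and $\int_Sg^2=3/4+o(1)$ by \eqref{bulk}. Hence
\begin{equation}\label{Gbar}
\bar\Gamma=\frac{2\pi M(p-n)}{3/4+o(1)}.
\end{equation}
By Stokes' theorem and \eqref{point}, the oscillation of $\Gamma$ on $S$ is at most $\int_{\At}|\nabla u|^2$. Moreover, some circle in $S$ centered at the origin has $\oint m\le C\ell^{-1}\int_{\At}m$. Lemma \ref{quant} on that circle and \eqref{errors} give
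\begin{equation}\label{Gnear}
|\Gamma(1)-\bar\Gamma|+\dist(\bar\Gamma,2\pi\mathbb Z)\le C\eps\Lambda^3\F.
\end{equation}
By \eqref{Fbulk},
\begin{equation}\label{F1}
F(1)=\frac{n_*-n}\pi+\mathcal O(\eps^{-2/3}\Lambda),
\end{equation}
so $|F(1)|\le\eps^{-3/4}$. It therefore suffices to bound $F(1)\bar\Gamma$ from above.

If $|p-n|\le1/2$, then $|\bar\Gamma|\le3\pi/2$ by \eqref{Gbar}. Consequently $|\bar\Gamma|\le3\dist(\bar\Gamma,2\pi\mathbb Z)$, and \eqref{Gnear} gives the result.

If $|p-n|>1/2$, then $n$ is the largest or the smallest element of $\mathcal N$, and $p-n$ has the sign of $n-n_*$. Since $|n-n_*|\ge\eps^{-3/4}-1$, \eqref{F1} shows that $F(1)$ has the opposite sign. Thus $F(1)\bar\Gamma\le0$ by \eqref{Gbar}.
\end{proof}

\subsection{Completion of the Proof of Proposition \ref{lower}}

\begin{proof}[Proof of Proposition \ref{lower}]
We choose $n$ as in Lemma \ref{bdry}. We apply Proposition \ref{jac} in the interior of $\At$, with
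\[
\phi:=(h-\delta)_+\,\rho,\qquad w:=(\beta+\delta)\rho,\qquad a:=\eps^{3/2}\Lambda^4,\qquad b:=\eps\Lambda^{-3}.
\]
Here $\phi$ is extended by zero for $r>1$.

Let us check \eqref{hyp}. If $\phi(x)\ne0$, then at $x$ both $z$ and $\ell-z$ exceed $3\delta/(\Omega\ell)=c\eps$. Since $b,s\ll\eps$, the closed disc $\bar\B(x,b)$ lies in the interior of $\At$, and $\rho\ge(1-o(1))\rho(x)$ on it. As $\log(b/a)=(\tfrac12-o(1))\Lambda$, \eqref{beta} gives
\[
\phi(x)\le\tfrac12\beta\Lambda\rho(x)\le\log(b/a)\inf_{\B(x,b)}w .
\]

We have $\|\nabla\phi\|_\infty\le C\Omega$ and $\|w\|_\infty\le C/\ell$. By \eqref{errors}, the two error terms of Proposition \ref{jac} are at most $C\Lambda^{-1}\F$ and $C\Lambda^{-1/2}\F$. Furthermore $|F+\phi|\le(\delta+o(1))\rho$ on $\At$ by \eqref{bulk}. We estimate the integral of $(F+\phi)\curl j$ by \eqref{point} and conclude that
\[
\Big|\int_{\At}F\curl j\Big|\le(\beta+2\delta+o(1))\,\F.
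\]
By \eqref{bulk} and $1-\beta=4\delta$, the part of the integral in \eqref{split} over $\At$ is therefore at least $(2\delta-o(1))\F$. The part over $\B\setminus\At$ is at least $\int_{\B\setminus\At}(g^2-|F|)|\nabla u|^2$, by \eqref{point}. Finally $-F(1)\Gamma(1)\ge-o(1)\F$ by Lemma \ref{bdry}. Altogether, for small $\eps$,
\[
\gpf[\psi]-\hat E_n\ge\delta\F+\int_{\B\setminus\At}(g^2-|F|)|\nabla u|^2\ge\int_\B K_n|\nabla u|^2.\qedhere
\]
\end{proof}

\section{Ground State Energy and Absence of Vortices}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps$. A point has zero capacity in the plane, so there are $\psi_k\in\mathcal D$ converging to $\gpm$ in $H^1(\B)$. In particular $\gpf[\psi_k]\to\gpe$. After passing to a subsequence, $\psi_k$ and $\nabla\psi_k$ converge almost everywhere. Since $\mathcal N$ is finite, we may also assume that Proposition \ref{lower} holds with the same $n$ for all $k$. Fatou's lemma gives
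\[
\hat E_n\ge\gpe\ge\hat E_n+\int_\B K_n|\nabla u|^2,\qquad u:=\gpm e^{-in\vartheta}/g_n.
\]
As $K_n>0$ for $r>0$, the function $u$ is constant on the punctured disc. The constant has modulus one because $\gpm$ and $g_n$ are normalized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
We have $|\gpm|=g_n$ with $n\in\mathcal N$. Item 1 follows from the positivity of $g_n$ for $r>0$, \eqref{sup} and \eqref{rholow}.

Next, $\gpe=\hat E_n\ge\hat E^{\rm GP}\ge\gpe$. So the energies coincide, and $n$, which is the degree of $\gpm$, is optimal. If $n'$ is any optimal integer, then $g_{n'}e^{in'\vartheta}$ minimizes $\gpf$. By Theorem \ref{main}, $n'\in\mathcal N$. Items 2 and 3 now follow from \eqref{window}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The TF Energy}

Put $E^{\rm TF}:=-\Omega^2\Rh^2-\eps^{-2}\int_\B\rho^2$. By \eqref{TF}, $-\Omega^2r^2=-\Omega^2\Rh^2+\Omega^2z_--2\eps^{-2}\rho$, where $z_-=\max(-z,0)$. Hence every normalized $f$ satisfies
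\begin{equation}\label{A1}
\hat{\mathcal E}_n[f]-E^{\rm TF}=\int_\B\Big\{|\nabla f|^2+(B_n^2+\Omega^2z_-)f^2+\eps^{-2}(f^2-\rho)^2\Big\}.
\end{equation}
As in \cite{AJR}, we test with a regularized square root, $f:=\sqrt\kappa\,\min(\sqrt\rho,\rho)$, where $\kappa$ normalizes $f$. The set $\{0<\rho<1\}$ has area $\mathcal O(\ell^2)$. Therefore $\kappa=1+\mathcal O(\ell^2)$ and $\|f^2-\rho\|_2\le C$. On the support of $f$ we have $z_-=0$, and $B_n^2\le C\eps^{-2}$ for $n\in\mathcal N$ by \eqref{Bz}. Finally, with $\rho$ as the integration variable,
\[
\int_\B|\nabla f|^2\le C\int_\B\frac{|\nabla\rho|^2}{\max(1,\rho)}\le\frac C{\ell^2}\int_0^{2/(\pi\ell)}\frac{\dd t}{\max(1,t)}\le\frac{C\Lambda}{\ell^2}\le\frac{C}{\eps^2}.
\]
Thus
\begin{equation}\label{A2}
0\le\hat E_n-E^{\rm TF}\le C\eps^{-2}\qquad\text{for }n\in\mathcal N.
\end{equation}

\subsection{The Critical Angular Velocity}

By \eqref{TF} and \eqref{Bz}, the integral of $\rho\cdot rB$ from $0$ to $z\in[0,\ell]$ is
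\begin{equation}\label{A3}
\frac2{\pi\ell^2}\int_0^zy\Big[\Omega\Big(y-\frac{2\ell}3\Big)+n_*-n\Big]\dd y=-\frac\Omega3\,z(\ell-z)\,\rho+\frac{n_*-n}\pi\,\frac{z^2}{\ell^2}.
\end{equation}
The function $h=\Omega z(\ell-z)/3$ is largest at $z=\ell/2$, where
\begin{equation}\label{A4}
h=\frac{\Omega\ell^2}{12}=\frac1{3\pi\eps^2\Omega}=\frac{\Lambda}{3\pi\Omega_0}.
\end{equation}
This is smaller than $\Lambda/2$ exactly when $\Omega_0>2(3\pi)^{-1}$.

\end{document}
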